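\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}
\newtheorem{letterprop}[letterthm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
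\newcommand{\cU}{\mathcal{U}}
\newcommand{\ot}{\otimes}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\semb}{\hookrightarrow_{\mathrm{s}}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ioff}{I^2_{\neq}}
\newcommand{\Lbar}{\overline{\Lambda}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\begin{center}
{\LARGE\bf Embeddings of left-right Bernoulli crossed products\\[1ex] beyond rank one groups and amenable bases}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Popa and Vaes showed that stable embeddings between the II$_1$ factors $A_0^\Gamma\rtimes(\Gamma\times\Gamma)$ come from embeddings of the groups and of the base algebras. They assume that the base algebras are amenable and that the target group has amenable centralizers and is both weakly amenable and biexact. We prove that either one of the last two properties suffices. For weakly amenable groups, we moreover allow every weakly amenable base algebra. This covers all nonamenable countable subgroups of $\PGL_2(K)$ over any field, including irreducible lattices of higher rank, and bases such as free group factors and hyperbolic group factors. The statement fails for arbitrary bases, and it fails without the condition on centralizers.
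\end{abstract}

\section{Introduction}

A countable group $\Gamma$ and a tracial von Neumann algebra $(A_0,\tau)$ give rise to the \emph{left-right Bernoulli crossed product}
$$M(\Gamma,A_0)=A_0^\Gamma\rtimes(\Gamma\times\Gamma)\;,$$
where $\Gamma\times\Gamma$ permutes the tensor factors $\pi_k(A_0)$, $k\in\Gamma$, by $(g,h)\cdot k=gkh^{-1}$. An injective homomorphism $\Lambda\emb\Gamma$ and a unital trace preserving embedding $B_0\emb A_0$ induce a unital embedding $M(\Lambda,B_0)\emb M(\Gamma,A_0)$. The rigidity problem is to prove the converse. For II$_1$ factors, we write $N\semb M$ if $N\emb M^t$ for some $t>0$.

Classical obstructions to embeddings come from property (T) and from approximation properties \cite{CJ83,CH88}. Deformation/rigidity theory made it possible to analyze individual embeddings between Bernoulli crossed products \cite{Pop03,Pop06,Ioa10,IPV10}, and was applied to the left-right action in \cite{BV12}. Say that $\Gamma$ has \emph{amenable centralizers} if $C_\Gamma(g)$ is amenable for all $g\neq e$. Popa and Vaes proved the above converse, even for $\semb$, when $A_0$ and $B_0$ are amenable and $\Gamma$ is a weakly amenable \emph{and} biexact group with amenable centralizers \cite[Theorem A and Corollary 3.3]{PV21}. Since then, twisted versions and coarse embeddings into tensor products were treated for the same class of groups in \cite{DV24}. Embedding rigidity for other families of factors was obtained in \cite{CIOS24,FIT26}. As far as we know, the hypotheses of the Popa--Vaes theorem have not been relaxed. They reflect its proof, which locates the image of $B_0^\Lambda$ by the normalizer theorem of \cite{PV12}, a rank one phenomenon.

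We give an argument that avoids this step. To state the result, we recall the embeddings that appear in \cite[Proposition 3.7]{PV21}. Take a finite index subgroup $H_0\leq\Lambda\times\Lambda$, a finite dimensional unitary representation $\gamma$ of $H_0$, an injective homomorphism $\rho:\Lambda\to\Gamma$, and unital trace preserving embeddings $\psi_k:B_0\to A_0$, $k\in\Lambda$, with $\psi_{h\cdot k}=\psi_k$ for all $h\in H_0$. Then
\begin{equation}\label{eq.standard}
\pi_k(b)\mapsto 1\ot\pi_{\rho(k)}(\psi_k(b))\;,\qquad u_h\mapsto\gamma(h)\ot u_{(\rho\times\rho)(h)}
\end{equation}
defines an embedding of $B_0^\Lambda\rtimes H_0$, which can be induced to $M(\Lambda,B_0)$. We call an embedding \emph{standard} if it is unitarily conjugate to a finite direct sum of such induced embeddings, each possibly followed by the flip automorphism $\pi_k(a)\mapsto\pi_{k^{-1}}(a)$, $u_{(g,h)}\mapsto u_{(h,g)}$.

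A von Neumann algebra is called \emph{weakly amenable} if it has the weak$^*$ completely bounded approximation property, with any constant. Groups are countable and base algebras have separable predual.

\begin{letterthm}\label{thm.main}
Let $\Gamma$ be a nonamenable group with amenable centralizers and let $(A_0,\tau)$ be a tracial von Neumann algebra. Assume that one of the following holds.
\begin{itemize}
\item[\rm(a)] $\Gamma$ and $A_0$ are weakly amenable.
\item[\rm(b)] $\Gamma$ is biexact and $A_0$ is amenable.
\end{itemize}
Let $\Lambda$ be any nonamenable icc group and $B_0\neq\C1$ any tracial von Neumann algebra. Then every embedding $M(\Lambda,B_0)\emb M(\Gamma,A_0)^t$ is standard, so that $t\in\N$. In particular, $M(\Lambda,B_0)\semb M(\Gamma,A_0)$ iff $M(\Lambda,B_0)\emb M(\Gamma,A_0)$ iff $\Lambda\emb\Gamma$ and $B_0\emb A_0$.
\end{letterthm}

Each of the following cases goes beyond \cite{PV21}.

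\begin{lettercor}\label{cor.examples}
Let $A_0$ be weakly amenable and let $B_0\neq\C1$ be arbitrary.
\begin{enumerate}
\item For $2\leq n,m\leq\infty$, we have $M(\F_n,B_0)\semb M(\F_m,A_0)$ iff $B_0\emb A_0$.
\item Theorem \ref{thm.main} applies to every nonamenable countable subgroup of $\PGL_2(K)$, for every field $K$. If $S,S'$ are sets of primes and $\Gamma_S=\PSL_2(\Z[S^{-1}])$, then $M(\Gamma_S,B_0)\semb M(\Gamma_{S'},A_0)$ iff $S\subseteq S'$ and $B_0\emb A_0$.
\item If $A_0$ is amenable, Theorem \ref{thm.main} applies to every nontrivial torsion free biexact group that is not amenable, such as $\Z\wr\F_2$.
\end{enumerate}
\end{lettercor}

The groups $\Gamma_S$ with $S\neq\emptyset$ are not biexact, since $\PSL_2(\Z[1/\ell])$ is measure equivalent to $\F_2\times\F_2$ (see \cite{Sak09}). The group $\Z\wr\F_2$ is not weakly amenable \cite{Oza10}.

One might hope for the same conclusion with no hypothesis on the base or on the centralizers. Both hopes are false.

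\begin{letterprop}\label{prop.sharp}
Let $\Gamma$ be a nonamenable icc group.
\begin{enumerate}
\item There exist $A_0$ and $B_0$ with $M(\Gamma,B_0)\emb M(\Gamma,A_0)$ and $B_0\not\emb A_0$.
\item If the centralizer of some $c\neq e$ contains a nonamenable icc group $\Lambda$, then $M(\Lambda,A_0\ovt A_0)\emb M(\Gamma,A_0)$ for every $A_0$.
\end{enumerate}
\end{letterprop}

Take $A_0=\C^2$ in point 2. Among weakly amenable or biexact icc groups whose nonamenable subgroups contain $\F_2$, amenability of centralizers is thus necessary and sufficient for the conclusion of Theorem \ref{thm.main}.

We now outline the proof. Spectral gap rigidity places the image of $L(\Lambda\times\Lambda)$ inside an amplification of $L(\Gamma\times\Gamma)$. For nonamenable $A_0$, one first has to rule out amenability relative to $A_0^\Gamma$, although this infinite tensor product need not be weakly amenable. We do so in Section \ref{sec.degenerate}. Next, the image of each $\pi_k(B_0)$ has tensor length at most one, and its position is recorded by a projection in an amplification of $\ell^\infty(\Gamma)\rtimes(\Gamma\times\Gamma)$. In Section \ref{sec.compatible}, we deduce from the commutation of the algebras $\pi_k(B_0)$ that any finite number of these projections can be diagonalized simultaneously. They then describe finite configurations in $\Gamma$. In Section \ref{sec.proof}, we show that large configurations have trivial stabilizer, which forces the embedding to be standard.

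We do not know whether the analytic hypotheses on $\Gamma$ can both be dropped when $A_0$ is amenable. For a general group with amenable centralizers, we cannot even exclude that $M(\Lambda,B_0)\semb L(\Gamma\times\Gamma)$. We also do not treat the variant in \cite[Theorem 3.2]{PV21} where the groups act nontrivially on the base algebras.

\section{Invariant projections in basic constructions}\label{sec.points}

We use the intertwining notation $\prec$ and $\prec_f$ of \cite{Pop03,Vae10}. Let $G\curvearrowright(A,\tau)$ be a trace preserving action. Put $\B=B(\ell^2(\N))$ and $M=\B\ovt(A\rtimes G)$, with its semifinite trace $\tau$. For $G_0\leq G$, write $M_{G_0}=\B\ovt(A\rtimes G_0)$. The letter $p$ always denotes a projection of finite trace. To \emph{conjugate} a subalgebra of $pMp$ means to apply $x\mapsto V^*xV$, where $V$ is a partial isometry with $VV^*=p$.

For a countable $G$-set $J$, put
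$$M[J]=\B\ovt\bigl((A\ovt\ell^\infty(J))\rtimes G\bigr)$$
and denote by $1_j$ the minimal projections of $\ell^\infty(J)$. Summation over $J$ gives an operator valued weight $T$ from $M[J]$ to $M$, with $T(x1_jy)=xy$, and a trace $\Tr=\tau\circ T$. We also write $T$ for the induced contraction $L^1(M[J])\to L^1(M)$. Note that $M[G/G_0]$ is the basic construction of $M_{G_0}\subseteq M$.

For $X\in M[J]$ and $Y\in M[J']$, let $X^{(1)}$ and $Y^{(2)}$ be their images in $M[J\times J']$. We call $X$ and $Y$ \emph{compatible} if $X^{(1)}$ and $Y^{(2)}$ commute. Summation over the second variable is $M[J]$-bimodular and sends $Y^{(2)}$ to $T(Y)$. So, for $X$ and $Y$ in the domain of $T$,
\begin{equation}\label{eq.T}
T(X^{(1)}Y^{(2)})=T(X)T(Y)\;,\quad\text{and}\quad[X,T(Y)]=0\;\text{ if $X$ and $Y$ are compatible.}
\end{equation}

Let $Q\subseteq pMp$ be a von Neumann subalgebra. A \emph{$Q$-mean on $J$} is a nonzero $Q$-central positive functional on $pM[J]p$ that is normal on $pMp$. There is a $Q$-mean on $G/G_0$ iff $Qz$ is amenable relative to $A\rtimes G_0$ for some nonzero projection $z\in Q'\cap pMp$. We need three standard facts (cf.\ \cite[Theorem 2.1]{OP07} and \cite[Section 2.3]{BV12}).
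\begin{itemize}
\item[(M1)] If a positive functional is dominated on $pMp$ by a multiple of $\tau$, then $Q$-centrality may be checked on a group of unitaries generating $Q$.
\item[(M2)] If all stabilizers in $J$ are amenable, a $Q$-mean on $J$ gives a $Q$-mean on $G$, through an equivariant unital positive map $\ell^\infty(G)\to\ell^\infty(J)$. So if there is no $Q$-mean on $G$, then $L^2(pM[J]p)$ has no nonzero $Q$-central vector.
\item[(M3)] If a $Q$-mean on $J$ is nonzero on a projection $z_0\in Q'\cap pMp$, there are a nonzero projection $z\leq z_0$ in $Q'\cap pMp$ and a net $\eta_n\in L^2(zM[J]z)^+$ with
$$T(\eta_n^2)\leq z\;,\quad\|\eta_n\|_2^2\to\tau(z)\;,\quad\|x\eta_n-\eta_nx\|_2\to0\;\text{ for all $x\in Q$.}$$
\end{itemize}
For (M3), Day's convexity argument gives almost $Q$-central positive $L^1$-elements $h_n$ with $\|T(h_n)-z\|_1\to0$. One takes $\eta_n=(c_nh_nc_n)^{1/2}$, where $c_n=\max(T(h_n),1)^{-1/2}$.

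\begin{definition}
A \emph{point} of $J$ is a projection $f\in M[J]$ such that $T(f)$ is a projection of finite trace. We call $T(f)$ the \emph{support} of $f$.
\end{definition}

\begin{lemma}\label{lem.form}
Let $f$ be a point of $J$ with support $q$, and let $J_0\subseteq J$ be a set of orbit representatives. There are orthogonal projections $p_j\in M_{\Stab j}$, $j\in J_0$, and a partial isometry $V\in M$ such that
$$VV^*=q\;,\qquad V^*V=\sum_jp_j\;,\qquad f=V\Bigl(\sum_jp_j1_j\Bigr)V^*\;.$$
In particular, $f\leq q$, the point $f$ is compatible with itself, and $f^{(1)}f^{(2)}$ is supported on the diagonal. The commutant of $f$ in $qMq$ equals $V\bigl(\bigoplus_jp_jM_{\Stab j}\,p_j\bigr)V^*$. It is isomorphic with $fM[J]f$ through $x\mapsto xf$, with inverse $T$.
\end{lemma}

\begin{proof}
Choose orthogonal infinite projections $s_j\in\B$. The projection $s_j1_j$ is properly infinite with central support $1_{G\cdot j}$, and $1_jM[J]1_j=M_{\Stab j}1_j$. So we find partial isometries $W_j$ with $W_jW_j^*=f1_{G\cdot j}$ and $W_j^*W_j=p_j1_j$, where $p_j\leq s_j$. Write $W_j=V_j1_j$ with $V_j\in L^2(M)p_j$, and put $V=\sum_jV_j\in L^2(M)$. Then $VV^*=\sum_jV_jV_j^*=T(f)=q$. Thus $V$ is a partial isometry with $V^*V\leq\sum_jp_j$. Both sides have trace $\Tr(f)$, so they are equal. The other statements follow from the formula for $f$.
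\end{proof}

For a set $I$, we write $\Ioff=\{(i,j)\in I^2\mid i\neq j\}$. The second part of the next lemma combines the arguments of \cite[Corollary 2.3]{OP07} and \cite[Proposition 2.7]{PV11}.

\begin{lemma}\label{lem.point}
Let $I$ be a $G$-set such that all stabilizers in $\Ioff$ are amenable. Let $Q\subseteq pMp$ and assume that there is no $Q$-mean on $G$. Denote by $f_Q$ the supremum of the projections of finite trace in $Q'\cap pM[I]p$.
\begin{enumerate}
\item The projection $f_Q$ is a point of $I$ and commutes with the normalizer of $Q$ in $pMp$. Every $Q$-central $X\in L^2(pM[I]p)$ satisfies $X=f_QXf_Q$.
\item Every $Q$-mean on $I$ vanishes on $p-T(f_Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $f,f'\in Q'\cap pM[I]p$ be projections of finite trace and put $z_n=p\,1_{[0,n]}(T(f'))$. Then $f^{(1)}(z_nf')^{(2)}$ is square integrable and $Q$-central, so it vanishes on $\Ioff$ by (M2). Letting $n\to\infty$, also $f^{(1)}f'^{(2)}$ vanishes on $\Ioff$. This passes to suprema, so it holds for $f=f'=f_Q$. Now split $f^{(2)}$ into its parts on and off the diagonal and sum over the second variable. In the extended positive part of $M[I]$, we get $T(f)=f+(1-f)Y(1-f)$ for some $Y$. Hence $f\leq q:=1_{\{1\}}(T(f))\leq p$, and $T(f)=qT(f)q=q$. The other claims in 1 follow from the definition of $f_Q$.

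2. Assume the contrary and take $z\leq p-q$ and $\eta_n$ as in (M3). Let $\Omega$ be a weak$^*$ limit point of the functionals $\langle\,\cdot\,\eta_n,\eta_n\rangle$ on $M[I]$. Its normal part is $Q$-central and supported under $z$, hence zero by 1. So $\Omega$ is singular. Its restriction to $1_iM[I]1_i$ is also normal, because $\Omega(x1_i)\leq\tau(zx)$ for positive $x\in M_{\Stab i}$. Thus $\Omega(1_i)=0$. We conclude that $\|\eta_n1_i\|_2\to0$ for all $i\in I$.

Put $\zeta_{n,m}=\eta_n^{(1)}\eta_m^{(2)}\in L^2(pM[I^2]p)$. In general, $\|\xi^{(1)}\eta^{(2)}\|_2^2=\tau(T(\xi^*\xi)T(\eta\eta^*))$. So the $\zeta_{n,m}$ are almost $Q$-central, $\|\zeta_{n,m}\|_2^2\to\tau(z)$, and $\|x\zeta_{n,m}\|_2\leq\|x\|_2$ for $x\in pMp$. Fix $m$ and approximate $\eta_m$ by finite sums $\sum_i1_ix_i$ with $x_i\in M$. By the previous paragraph, the diagonal part of $\zeta_{n,m}$ tends to zero as $n\to\infty$. An iterated limit of the vector functionals is thus a $Q$-mean on $\Ioff$, contradicting (M2).
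\end{proof}

\section{Excluding degenerate embeddings}\label{sec.degenerate}

Until the end of Section \ref{sec.proof}, we are in the setting of Theorem \ref{thm.main}. Note that $\Gamma$ is icc. Put $G=\Gamma\times\Gamma$, $I=\Gamma$ and $A=A_0^I$. The stabilizer of $e\in I$ is the diagonal subgroup $\Delta$. The stabilizers in $\Ioff$ are isomorphic with centralizers of nontrivial elements, hence amenable. Write
$$M=\B\ovt(A\rtimes G)\;,\qquad L=\B\ovt L(G)\;,\qquad D=\B\ovt L(\Delta)\;.$$
Put $N=M(\Lambda,B_0)$ and $H=\Lambda\times\Lambda$, with subgroups $\Lambda_1=\Lambda\times\{e\}$, $\Lambda_2=\{e\}\times\Lambda$ and the diagonal $\Lambda_\Delta$. Given an embedding $\theta:N\to pMp$, write
$$v_h=\theta(u_h)\;,\quad a_k=v_{(k,e)}\;,\quad b_k=v_{(e,k)}\;,\quad Q=v(H)''\;,\quad Q_i=v(\Lambda_i)''\;\text{ for $i=1,2,\Delta$.}$$
The goal of this section is the following result.

\begin{proposition}\label{prop.locate}
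The factor $N$ does not stably embed into $L(G)$. Every embedding $\theta:N\to pMp$ can be conjugated so that $Q\subseteq pLp$, and then there is no $Q$-mean on $pL[I]p$.
\end{proposition}

We first prepare case (a). We use the following theorem: if a von Neumann subalgebra is the range of a completely bounded projection, then it is the range of a (not necessarily normal) conditional expectation. This is due to Pisier for semifinite subalgebras \cite{Pis93} and to Haagerup in general, see \cite[Chapter 23]{Pis20}. Haagerup's work was applied to relative amenability in \cite{BMO19}.

\begin{lemma}\label{lem.extension}
Let $\cA\subseteq\cB$ be a unital inclusion of C$^*$-algebras and $\pi$ a unital representation of $\cA$. If $\pi$ has a completely bounded extension $\cB\to\pi(\cA)''$, then it has a unital completely positive (ucp) one.
\end{lemma}

\begin{proof}
Identify $\pi(\cA)''$ with $z\cA^{**}$, where $z$ is a central projection of $\cA^{**}$. The normal extension of the given map restricts to a completely bounded projection of $z\cB^{**}z$ onto $z\cA^{**}$. So there is a conditional expectation $E$ between these algebras, and we take $x\mapsto E(zxz)$.
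\end{proof}

The algebra $\cN$ and the vectors $\xi_i$ in the next proof are variants of those in \cite[Theorem 5.1]{PV11}, which extends \cite[Theorem B]{Oza10}. Lemma \ref{lem.extension} removes the weak amenability constants, and this lets us pass to infinite tensor products.

\begin{lemma}\label{lem.wa}
Assume {\rm(a)}. Let $B\subseteq pMp$ be an abelian von Neumann subalgebra normalized by a group $\cG\leq\cU(pMp)$. Let $G_0\leq G$ and assume that there is a $\cG''$-mean on $G/G_0$.
\begin{enumerate}
\item There is a $(B\cup\cG)''$-mean on $G/G_0$.
\item If $G_0=\{e\}$, there is a state on $B\ovt B$ that is invariant under the diagonal action of $\cG$ and takes the value $1$ on $b\ot b^*$ for all $b\in\cU(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may replace $\B$ by a matrix algebra and absorb it into $A$, so that $M=A\rtimes G$ is a II$_1$ factor. Put $\cA=M\ot_{\min}M\op$, which is a simple C$^*$-algebra, and $\cE=L^2(M)p\ot_BpL^2(M)$. Since $B$ is amenable, the $M$-bimodules $\cE$ and $L^2(M)\ot_A\cE$ define representations of $\cA$. Call the first one $\pi$ and put $\cR=\pi(A\odot M\op)''$. The group $G$ acts on $\cR$ by $\Ad\pi(u_g\ot1)$. The second representation identifies $\cA$ with a weakly dense subalgebra of $\cN=\cR\rtimes G$.

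Since $G$ is weakly amenable, there are finitely supported functions $\varphi_n$ on $G$ that tend to $1$ pointwise and whose multipliers $m_n$ on $M$ have uniformly bounded cb-norm. The normal maps
$$\cN\to\pi(\cA)'':\sum_gx_gu_g\mapsto\sum_g\varphi_n(g)\,x_g\,\pi(u_g\ot1)$$
restrict to $\pi\circ(m_n\ot\id)$ on $\cA$. By the Kaplansky density theorem, their cb-norms are uniformly bounded. A pointwise weak$^*$ limit extends $\pi$. By Lemma \ref{lem.extension}, $\pi$ has a ucp extension $\Phi:\cN\to\pi(\cA)''$.

Let $\omega$ be the composition of $\Phi$ and the vector functional of $p\ot_Bp$. For $u\in\cU(pMp)$ normalizing $B$, put $\hat u=u\ot(u^*)\op$. The unitary $\xi\ot_B\eta\mapsto\xi u\ot_Bu^*\eta$ commutes with $\pi(\cA)$, so $\omega$ is invariant under $\Ad\hat u$. Also, $\omega(\hat b)=\omega(1)$ for $b\in\cU(B)$, and $\omega(x\ot1)=\tau(px)$ for $x\in M$. Day's argument and the Powers--St{\o}rmer inequality give a net $\xi_i=\hat p\,\xi_i\,\hat p$ in the positive cone of the standard Hilbert space $L^2(\cN)$, whose vector functionals tend to $\omega$ and which satisfies
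$$\|\hat u\xi_i-\xi_i\hat u\|\to0\;\text{ for $u\in\cG$,}\qquad\|\hat b\xi_i-\xi_i\|\to0\;\text{ for $b\in\cU(B)$.}$$

Take $z$ and $\eta_j$ as in (M3), for the algebra $\cG''$ and the set $G/G_0$. Put
$$\zeta_{i,j}=\xi_i\ot_M\eta_j\in L^2(\cN)\ot_ML^2(M[G/G_0])=L^2(\cN)\ot_{A\rtimes G_0}L^2(M)\;.$$
The algebra $\cP=(\cR\ovt\ell^\infty(G/G_0))\rtimes G$ acts on $L^2(\cN)$ and commutes with the right action of $\cR\rtimes G_0$. So it acts on this tensor product, where it commutes with the partial isometries
$$W_u:\xi\ot_M\eta\mapsto\xi\,(1\ot(u^*)\op)\ot_M\eta u\;,\qquad u\in\cG\;.$$
If $\eta=p\eta$ and $T(\eta\eta^*)$ is bounded, then $\lim_i\|\xi_i\ot_M\eta\|=\|\eta\|_2$. Applying this to $u\eta_j-\eta_ju$, we get $\lim_j\lim_i\|\hat u\zeta_{i,j}-W_u\zeta_{i,j}\|=0$ for $u\in\cG$. Let $\Omega$ be an iterated weak$^*$ limit, first over $i$ and then over $j$, of the vector functionals of $\zeta_{i,j}$ on $\cP$. Then $\Omega$ is invariant under $\Ad\hat u$ for $u\in\cG$, is dominated by $\tau$ on $M$, and satisfies $\Omega(\hat b)=\Omega(1)=\tau(z)>0$ for $b\in\cU(B)$.

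1. The subalgebra $pM[G/G_0]p$ of $\cP$ commutes with $M\op$. The restriction of $\Omega$ to it is thus invariant under $\Ad u$ for all $u\in\cG\cup\cU(B)$. We conclude by (M1).

2. The algebra $A$ is generated by an increasing sequence of weakly amenable subalgebras $A_k$, namely the finite tensor products. If $\varphi$ is a normal finite rank map on $A_k$, then $\varphi\ot\id$ maps $A_k\ovt M\op$ into $A_k\odot M\op$. A limit of maps $\pi\circ(\varphi\ot\id)$ is thus a completely bounded extension of $\pi|_{A_k\odot M\op}$ with values in $\pi(A_k\odot M\op)''$. By Lemma \ref{lem.extension}, there is a ucp extension $\Psi_k:A_k\ovt M\op\to\cR$. A limit point $\Psi:A\ovt M\op\to\cR$ of the maps $\Psi_k\circ(E_{A_k}\ot\id)$ is ucp and equals $\pi$ on $A\odot M\op$.

View $M\ovt M\op$ inside $A\ovt M\op\ovt B(\ell^2(G))$ in the usual way, and identify $\cP$ with $\cR\ovt B(\ell^2(G))$. Applying $\Psi$ to all matrix entries gives a ucp map $M\ovt M\op\to\cP$ that is the identity on $M\odot M\op$. Compose it with $\tau(z)^{-1}\Omega$ and restrict to $B\ovt B\op$.
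\end{proof}

\begin{lemma}\label{lem.nonamenable}
For $i=1,2,\Delta$, there is no $Q_i$-mean on $G$.
\end{lemma}

\begin{proof}
In case (b), this holds because $A$ is amenable and $Q_i$ is a nonamenable factor. Assume (a). We claim that $\Lambda_i$ has a nonamenable subgroup $K$ with an orbit $O\subseteq\Lambda$ whose stabilizers are amenable. This is clear for $i=1,2$. The group $\Lambda_\Delta\cong\Lambda$ acts by conjugation. Choose $s_1,\ldots,s_n$ generating a nonamenable group $K_0$ and put $K_j=K_{j-1}\cap C_\Lambda(s_j)$. Then $K_n$ is abelian. If $K_j$ is the first amenable group in this chain, take $K=K_{j-1}$ and the orbit of $s_j$.

Choose a two-dimensional unital $*$-subalgebra $C_0\subseteq B_0$ and put $B=\theta(C_0^O)$. The generalized Bernoulli action of $K$ on $B\ovt B$ has spectral gap, so the trace is its only invariant state. A $Q_i$-mean on $G$ would thus contradict Lemma \ref{lem.wa}.2 for $\cG=v(K)$.
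\end{proof}

In particular, no factor $M(\Lambda,B_0)$ is weakly amenable, as also follows from \cite{Oza10}. Otherwise, we could take $\Gamma=\F_2$, $A_0=N$ and $\theta=\pi_e$ in Lemma \ref{lem.nonamenable}.

We turn to case (b). Let $\Gamma_1,\Gamma_2$ be icc groups and let $\mathcal X$ be a norm bounded subset of a finite corner of $\B\ovt L(\Gamma_1\times\Gamma_2)$. Call $\mathcal X$ \emph{$j$-tight} if it can be approximated, uniformly in $\|\cdot\|_2$, by elements with Fourier support in $\Gamma_jF$ for a finite set $F$. Singletons are $j$-tight, and so are products of two $j$-tight sets. A set that is both $1$-tight and $2$-tight is precompact for $\|\cdot\|_2$. By \cite[Lemma 2.5]{Vae10}, we have $P\prec_fL(\Gamma_j)$ iff the unit ball of $P$ is $j$-tight. The next lemma is a form of the unique prime factorization of \cite{OP03}.

\begin{lemma}\label{lem.types}
Let $\Gamma_1,\Gamma_2$ be biexact icc groups and let $P_1,P_2\subseteq p(\B\ovt L(\Gamma_1\times\Gamma_2))p$ be commuting nonamenable subfactors. There is a projection $z$ commuting with $P_1$ and $P_2$ such that the unit balls of $P_1z$ and $P_2(p-z)$ are $1$-tight, and those of $P_2z$ and $P_1(p-z)$ are $2$-tight. In particular, both $\Gamma_1$ and $\Gamma_2$ are nonamenable.
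\end{lemma}

\begin{proof}
Let $z_{ij}$ be the largest projection commuting with $P_i$ such that $P_iz_{ij}\prec_fL(\Gamma_j)$. It commutes with the normalizer of $P_i$, so it is central in the relative commutant of $P_1\vee P_2$. By \cite[Theorem 15.1.5 and Lemma 15.3.3]{BO08}, a subalgebra with nonamenable relative commutant intertwines into some $L(\Gamma_j)$. Thus $z_{i1}\vee z_{i2}=p$. If $z_{1j}z_{2j}\neq0$, tightness gives $P_1\vee P_2\prec L(\Gamma_j)$, contradicting the solidity of $L(\Gamma_j)$ \cite{Oza03}. So $z_{11}\leq p-z_{21}\leq z_{22}\leq p-z_{12}\leq z_{11}$, and we take $z=z_{11}$.
\end{proof}

\begin{lemma}\label{lem.not-in-L}
If $\Gamma$ is biexact, then $N$ does not stably embed into $L(G)$.
\end{lemma}

\begin{proof}
Assume that $\theta(N)\subseteq pLp$ and take $z$ as in Lemma \ref{lem.types} for $Q_1,Q_2$. Choose a nonscalar self-adjoint unitary $s\in B_0$ and put $x=\theta(\pi_e(s))$. The elements $x_k=a_kxa_k^*=b_k^*xb_k$ commute with each other and tend weakly to $\tau(s)p$ as $k\to\infty$. The set $\{zx_kz\}$ is $1$-tight and $2$-tight, hence precompact. Since $\|z(x_k-\tau(s))z\|_2$ does not depend on $k$, it is zero. The same holds for $p-z$. So $x-\tau(s)p$ is nonzero and off-diagonal with respect to $z$. Now $x^2=p$ gives $\tau(s)=0$ and $xzx=p-z$.

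Put $a_k'=xa_kx$. Then $\{a_k'z\}$ is $2$-tight, and
$$b_k^*\,a_k'\,b_k\,a_k'=x_k\,x_{k^2}\,x_k\,x_{k^2}\,a_{k^2}=a_{k^2}\;.$$
So $\{a_{k^2}z\mid k\in\Lambda\}$ is both $1$-tight and $2$-tight. The vectors $a_gz$, $g\in\Lambda$, are orthogonal and have the same nonzero norm. Thus the set of squares in $\Lambda$ is finite. Since $\Lambda$ is icc, all squares are trivial, so that $\Lambda$ is abelian. This is absurd.
\end{proof}

The last ingredient is spectral gap rigidity \cite{Pop06} for the tensor length deformation of \cite{Ioa06}, in the form proven in \cite{IPV10,BV12}.

\begin{lemma}\label{lem.gap}
Let $G'$ be an icc group acting on a countable set $J$, such that pairs of distinct points have amenable stabilizers. Let $P$ be a tracial von Neumann algebra. Let $P_1,P_2$ be commuting von Neumann subalgebras of a finite corner of $\B\ovt P\ovt(A_0^J\rtimes G')$, neither of which has a mean on $G'$. If $P_1\vee P_2\not\prec P\ovt(A_0^J\rtimes\Stab j)$ for all $j\in J$, then $P_1\vee P_2$ can be conjugated into $\B\ovt P\ovt L(G')$.
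\end{lemma}

\begin{proof}
By \cite[Theorem 3.1]{BV12}, the deformation converges uniformly on $\cU(P_1)\,\cU(P_2)$. If $P$ is a factor, the lemma is then \cite[Theorem 3.3]{BV12}. In general, embedding $P$ into a factor gives $P_1\vee P_2\prec_fP\ovt L(G')$. By \cite[Remark 3.8 and Lemma 4.2]{Vae07} and the non-intertwining assumption, the intertwining partial isometries can be chosen with right support in $\B\ovt P\ovt L(G')$. Take a maximal family of them with orthogonal left supports, use $\B$ to make the right supports orthogonal, and add them up.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.locate}]
In case (a), the first statement holds because $L(G)$ is weakly amenable and $N$ is not. In case (b), it is Lemma \ref{lem.not-in-L}.

Assume that there is a $Q$-mean on $pM[I]p$. In case (a), put $N_0=M(\Lambda,C_0)$, where $C_0\subseteq B_0$ is two-dimensional. By Lemma \ref{lem.wa}.1, there is a $\theta(N_0)$-mean on $I$. In case (b), put $N_0=L(H)$. In both cases, Lemmas \ref{lem.nonamenable} and \ref{lem.point} give a nonzero point of $I$ that commutes with $\theta(N_0)$. Cutting down by its support and using Lemma \ref{lem.form}, we get an embedding $\theta'$ of $N_0$ into a finite corner of
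$$M_\Delta=\B\ovt A_0\ovt(A_0^{I\setminus\{e\}}\rtimes\Delta)\;.$$
The algebras $\theta'(L(\Lambda_i))$, $i=1,2,\Delta$, have no mean on $G$. Since $M_\Delta[\Delta]=1_\Delta M[G]1_\Delta$, they have no mean on $\Delta$ either. The action of $\Delta$ on $I\setminus\{e\}$ has amenable stabilizers. By (M2) and Lemma \ref{lem.gap}, we may thus assume that $\theta'(L(H))\subseteq E:=\B\ovt A_0\ovt L(\Delta)$.

In case (b), $A_0$ embeds into $L(S_\infty)$, and we contradict Lemma \ref{lem.types} for $S_\infty\times\Gamma$. In case (a), the $E$-bimodule $L^2(M_\Delta)\ominus L^2(E)$ is of the form $L^2(E[J])$ for a $\Delta$-set $J$ with amenable stabilizers. A mean on $E[\Delta]$ would extend to $M_\Delta[\Delta]$ through the conditional expectation. So by (M2), the relative commutant of $\theta'(L(\Lambda_\Delta))$ in $M_\Delta$ lies in $E$. It contains $\theta'(\pi_e(C_0))$, so that $\theta'(N_0)\subseteq E$. Then $N_0$ is weakly amenable, a contradiction.

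So there is no $Q$-mean on $pM[I]p$. In particular, $Q\not\prec A\rtimes\Stab i$ for all $i$. By Lemmas \ref{lem.nonamenable} and \ref{lem.gap}, we can conjugate $Q$ into $L$. A $Q$-mean on $pL[I]p$ would extend to $pM[I]p$ through the conditional expectation.
\end{proof}

\section{From an embedding to compatible points}\label{sec.compatible}

We fix $\theta$ with $Q\subseteq pLp$, as in Proposition \ref{prop.locate}. From now on, Section \ref{sec.points} is applied to $L$, so that the coefficient algebra is $\C$. For $i=1,2$, the point $f_{Q_i}$ commutes with $Q$. Since there is no $Q$-mean on $I$, we have $f_{Q_1}=f_{Q_2}=0$. Define points $f_k\in L[I]$, $k\in\Lambda$, with supports $q_k$, by
$$f_e=f_{Q_\Delta}\qquad\text{and}\qquad f_{h\cdot e}=v_hf_ev_h^*\;\text{ for $h\in H$.}$$

\begin{lemma}\label{lem.orthogonal}
There is an amenable normal subgroup $\Sigma\lhd\Lambda$ such that $f_k=f_l$ if $k\Sigma=l\Sigma$, and $f_kf_l=0$ otherwise.
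\end{lemma}

\begin{proof}
In case (b), take $\Sigma=\{e\}$. Write $f_e=V1_eV^*$, so that $\Tr(f_ef_k)=\|E_D(V^*a_kV)\|_2^2$. By Lemma \ref{lem.types}, $\{V^*a_kV\}$ lies in the sum of a $1$-tight and a $2$-tight set. Its image under $E_D$ is thus precompact. Since $a_k\to0$ weakly, $\Tr(f_ef_k)\to0$ as $k\to\infty$. This is a class function on an icc group, so it vanishes for all $k\neq e$.

In case (a), let $\Sigma$ be the amenable radical of $\Lambda$. Put $c_g=T(f_ef_g)\in pLp$ and $\zeta_l=f_e^{(1)}(b_lf_eb_l^*)^{(2)}\in L^2(pL[I^2]p)$. By \eqref{eq.T},
$$\langle a_g\zeta_la_g^*,\zeta_l\rangle=\Tr\bigl((f_ef_g)^{(1)}(b_lf_gf_eb_l^*)^{(2)}\bigr)=\tau(c_g\,b_lc_g^*b_l^*)\;.$$
Choose a net of probability measures $\nu_n$ on $\Lambda$ such that $\sum_l\nu_n(l)\Ad b_l$ converges strongly to the projection onto the invariant vectors, both on $L^2(pLp)$ and on $L^2(pL[I]p)$. Then
$$\sum_l\nu_n(l)\,\langle a_g\zeta_la_g^*,\zeta_l\rangle\to\chi(g):=\|E_{Q_2'\cap pLp}(c_g)\|_2^2\;.$$
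The diagonal part of $\zeta_l$ has squared norm $\Tr(f_eb_lf_eb_l^*)$. Its $\nu_n$-average tends to zero because $f_{Q_2}=0$. So $\chi$ is a limit of positive definite functions associated with the representation $g\mapsto\Ad a_g$ on $L^2(pL[\Ioff]p)$. This $Q_1$-bimodule is weakly coarse, since the stabilizers in $\Ioff$ are amenable. Hence $\chi$ defines a positive functional on $C^*_r(\Lambda)$. It is tracial, because $c_{kgk^{-1}}=v_{(k,k)}c_gv_{(k,k)}^*$ and $v_{(k,k)}$ normalizes $Q_2$. By \cite[Theorem 4.1]{BKKO14}, every trace on $C^*_r(\Lambda)$ vanishes outside the amenable radical. So for $g\notin\Sigma$, we get $\Tr(f_ef_g)=\tau(c_g)=0$, that is, $f_ef_g=0$.

It remains to prove that $f_e$ commutes with $v(H_1)$, where $H_1=\{(g,h)\in H\mid g\Sigma=h\Sigma\}$. The group $\Lambda$ is weakly amenable, since $L(\Lambda)$ embeds into $pLp$. By \cite[Theorem A]{Oza10}, there is a mean $m$ on $\Sigma$ that is invariant under translations and under conjugation by $\Lambda$, hence under $H_1$. By (M1), the functional
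$$\Omega(X)=\int_\Sigma\Tr(Xf_k)\,dm(k)$$
on $pL[I]p$ is central for $P=v(H_1)''$. Since $Q_\Delta\subseteq P$, Lemma \ref{lem.point} applies to $P$, and $f_P\leq f_e$. With $q=T(f_P)$, we get $0=\Omega(p-q)=\tau((p-q)q_e)$. So $q_e\leq q$. Comparing traces gives $f_e=f_P$.
\end{proof}

Put $\Lbar=\Lambda/\Sigma$, which is an infinite set on which $H$ acts transitively. We now index $f_k$ and $q_k$ by $k\in\Lbar$. Let $B_k$ be the von Neumann algebra generated by all $\theta(\pi_g(B_0))$ with $g$ in the coset $k$.

Fix an orthonormal basis $\{1\}\cup\cO$ of $L^2(A_0)$ that consists of self-adjoint elements of $A_0$. For $\alpha,\beta\in\cO$, we have $L$-bimodular isometries from $L^2(L[I])$ and from $L^2(L[\Ioff])$ to $L^2(M)$, given by
$$\alpha\cdot\sum_i1_ix_i=\sum_i\pi_i(\alpha)x_i\qquad\text{and}\qquad(\alpha,\beta)\cdot\sum_{i\neq j}1_{(i,j)}x_{ij}=\sum_{i\neq j}\pi_i(\alpha)\pi_j(\beta)x_{ij}\;.$$
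Their ranges span the parts of $L^2(M)$ of tensor length one and two.

\begin{lemma}\label{lem.length}
Every $x\in B_k$ has a unique expansion
\begin{equation}\label{eq.expansion}
x=x_0+\sum_{\alpha\in\cO}\alpha\cdot(x_\alpha f_k)\;,
\end{equation}
where $x_0\in pLp$ and $x_\alpha\in q_kLq_k$ commute with $f_k$.
\end{lemma}

\begin{proof}
Write $f_k=V1_eV^*$ with $V^*V\in D$. By Lemma \ref{lem.form}, it suffices to show that $B_k$ lies in the von Neumann algebra $V(D\ovt\pi_e(A_0))V^*\oplus(p-q_k)L(p-q_k)$. By equivariance, it is enough to treat $x\in\theta(\pi_e(B_0))$ and $k=e$. Such an $x$ commutes with $Q_\Delta$. The part of $L^2(M)$ of tensor length at least two is of the form $L^2(L[J])$, where $J$ has amenable stabilizers. So by (M2), $x=x_0+\sum_\alpha\alpha\cdot X_\alpha$, where $x_0$ and all $X_\alpha$ are $Q_\Delta$-central. By Lemma \ref{lem.point}.1, $x_0$ commutes with $f_e$ and $X_\alpha=f_eX_\alpha f_e$, as required.
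\end{proof}

Let $C_k\subseteq pLp$ be the von Neumann algebra generated by the coefficients $x_0$ and $x_\alpha$ of all $x\in B_k$. Let $r_k\in C_k$ be the supremum of the supports of the $x_\alpha$, for $\alpha\in\cO$ and $x\in B_k$. Then $f_k^\circ=r_kf_k$ is a point with support $r_k$. The automorphism $\Ad v_h$ sends $C_k$, $r_k$, $f_k^\circ$ to $C_{h\cdot k}$, $r_{h\cdot k}$, $f^\circ_{h\cdot k}$.

\begin{proposition}\label{prop.compatible}
If $k\neq l$ in $\Lbar$, then $f_k^\circ$ and $f_l^\circ$ are compatible, and $C_k$ commutes with $C_l$ and with $f_l^\circ$. Moreover, $\bigvee_kr_k=p$.
\end{proposition}

\begin{proof}
Let $x\in B_k$ and $y\in B_l$. Put $X_\alpha=x_\alpha f_k$ and $Y_\beta=y_\beta f_l$. Write $f_k=V1_eV^*$ and $f_l=W1_eW^*$ as in Lemma \ref{lem.form}. Since $f_kf_l=0$, we have $E_D(V^*W)=0$. Therefore,
$$(\alpha\cdot X_\alpha)(\beta\cdot Y_\beta)=x_\alpha V\pi_e(\alpha)\,V^*W\,\pi_e(\beta)W^*y_\beta=(\alpha,\beta)\cdot\bigl(X_\alpha^{(1)}Y_\beta^{(2)}\bigr)\;,$$
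and $X_\alpha^{(1)}Y_\beta^{(2)}$ vanishes on the diagonal. The same holds with $x$ and $y$ interchanged. Expand $xy=yx$ as a series that converges in $\|\cdot\|_1$, and compare the coefficients of $1$, of $\pi_i(\alpha)$ and of $\pi_i(\alpha)\pi_j(\beta)$. We get
$$[x_0,y_0]=0\;,\qquad[X_\alpha,y_0]+[x_0,Y_\alpha]=0\;,\qquad[X_\alpha^{(1)},Y_\beta^{(2)}]+[X_\beta^{(2)},Y_\alpha^{(1)}]=0\;.$$
In the second equation, the first commutator lies in the corner given by $1-f_l$, while the compression of the second one to this corner is zero. So both vanish. In the third equation, the two commutators lie in the corners of $L[\Ioff]$ given by
$$f_k^{(1)}\vee f_l^{(2)}\qquad\text{and}\qquad f_k^{(2)}\vee f_l^{(1)}\;.$$
These projections are orthogonal in $L[\Ioff]$, by Lemma \ref{lem.form} and because $f_kf_l=0$. So again both commutators vanish.

The set of all $X_\alpha$ is self-adjoint, and $f_k^\circ$ is the supremum of their supports. The same holds for the $Y_\beta$ and $f_l^\circ$. Hence $f_k^\circ$ and $f_l^\circ$ are compatible. By \eqref{eq.T}, $x_\alpha=T(X_\alpha)$ commutes with all $Y_\beta$. So does $x_0$. Thus $C_k$ commutes with $f_l^\circ$ and with all $y_\beta=T(Y_\beta)$. By symmetry and the first equation, it also commutes with $y_0$.

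Put $r=\bigvee_kr_k$, which commutes with $Q$. The infinitely many projections $r-\bigvee_{l\neq k}r_l$ are orthogonal and have equal trace, so they are zero. Hence $r$ commutes with every $C_k$. By \eqref{eq.expansion}, we get $x(p-r)=x_0(p-r)=(p-r)x$ for all $x\in B_k$. Thus $\theta(\,\cdot\,)(p-r)$ is a $*$-homomorphism from $N$ to $L$. It is zero by Proposition \ref{prop.locate}.
\end{proof}

\section{Classification of embeddings: proof of Theorem \ref{thm.main}}\label{sec.proof}

The projections $r_k$ generate an abelian von Neumann algebra $Z$ that commutes with all $f_k^\circ$. Let $\cF$ be the set of all sums $\sum_kz_kf_k^\circ$, where $(z_k)$ is a partition of $p$ in $Z$ with $z_k\leq r_k$. By Proposition \ref{prop.compatible}, $\cF$ is a nonempty set of pairwise compatible points with support $p$. It is invariant under $\Ad v(H)$.

For a nonempty finite set $F\subseteq\cF$, let $P_F\in L[I^F]$ be the product of the elements of $F$, each placed in its own variable. By \eqref{eq.T}, this is a point with support $p$. Apply Lemma \ref{lem.form} to $P_F$ and sum over all variables but one. We get
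\begin{equation}\label{eq.simultaneous}
f=V\Bigl(\sum_\rho p_\rho1_{\rho(f)}\Bigr)V^*\quad\text{for all $f\in F$,}
\end{equation}
where $\rho$ runs through orbit representatives in $I^F$ and $p_\rho\in\B\ovt L(\Stab\rho)$.

\begin{lemma}\label{lem.free}
There is a finite set $F\subseteq\cF$ such that $P_F$ is supported on the free orbits of $I^F$.
\end{lemma}

\begin{proof}
Let $O_F\subseteq I^F$ be the set of elements with nontrivial stabilizer and put
$$z_F=T(P_F1_{O_F})=V\Bigl(\sum_{\rho\in O_F}p_\rho\Bigr)V^*\;.$$
These projections decrease as $F$ grows, and they depend equivariantly on $F$. Each $z_F$ commutes with $F$ and with $Z$. So $z=\inf_Fz_F$ commutes with $Q$, $Z$ and $\cF$. Also, $\tau(p-z_F)$ is an integer, because $p_\rho\in\B$ when $\rho\notin O_F$. It thus suffices to prove that $z=0$.

Assume that $z\neq0$. For the rest of this proof, we cut down $v$, $Z$ and $\cF$ by $z$, and write $p$ for $z$. Then only elements $\rho$ with nontrivial stabilizer occur in \eqref{eq.simultaneous}.

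The unitary $U=\sum_{i,j}1_{(i,j)}u_{(ij^{-1},e)}\in L[I^2]$ commutes with $L$. For $f,f'\in\cF$, put $w(f,f')=T(f^{(1)}f'^{(2)}U)$. This definition is equivariant under $\Ad v(H)$. If $f,f'\in F$, then \eqref{eq.simultaneous} gives
$$w(f,f')=V\Bigl(\sum_\rho p_\rho\,u_{(\rho(f)\rho(f')^{-1},e)}\Bigr)V^*\;.$$
Let $K_\rho\leq\Gamma$ be generated by all $\rho(f)\rho(f')^{-1}$ with $f,f'\in F$. If $(s,s')\in\Stab\rho$, then $s$ is conjugate to $s'$ and centralizes $K_\rho$. Hence $p_\rho$ commutes with $L(K_\rho\times\{e\})$. Since $\Stab\rho$ is nontrivial, $K_\rho$ is amenable. So the $w(f,f')$ are unitaries in $pLp$, they generate an amenable von Neumann algebra $\cK$ that is normalized by $v(H)$, and
$$w(f,f')\,w(f',f'')=w(f,f'')\;,\qquad w(f,f')\,f'\,w(f,f')^*=f\;.$$

Fix $f=\sum_kz_kf_k^\circ\in\cF$ with $z_e=r_e$. Put $w_h=w(v_hfv_h^*,f)$ and $d_h=w_h^*v_h$. Then $h\mapsto d_h$ is a group homomorphism, and each $d_h$ normalizes $\cK$ and commutes with $f$. By Lemma \ref{lem.form}, we may assume that $p\in D$ and $f=p1_e$, so that $d_h\in pDp$.

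In case (a), the algebra $pLp$ is weakly amenable. By \cite[Theorem B]{Oza10}, its amenable subalgebra $\cK$ is weakly compact. This means that $B(L^2(\cK))$ has a $\cK$-central state $\varphi$ that extends the normalized trace and is invariant under the unitaries $\xi\mapsto u\xi u^*$, for all $u$ normalizing $\cK$. The algebra $pL[I]p$ acts on $L^2(pLp)$ and commutes with right multiplication by $pDp$. So the state $X\mapsto\varphi(e_\cK Xe_\cK)$ is invariant under both $\Ad w_h$ and $\Ad d_h$. It restricts to the normalized trace on $pLp$. It is thus a $Q$-mean on $I$, contradicting Proposition \ref{prop.locate}.

In case (b), let $h\in\Lambda_\Delta$. Then $v_h$ commutes with $r_e$ and with $fr_e=f_e^\circ$. So $w_hr_e=r_e$ and $d_hr_e=v_hr_e$. Since $r_e\neq0$, the algebra $d(H)''$ is nonamenable. One of the two commuting algebras $d(\Lambda_i)''$ is therefore nonamenable, say $d(\Lambda_2)''$. By the solidity of $pDp$, the algebra $d(\Lambda_1)''$ is not diffuse. Take a nonzero central projection $c$ in it such that $d(\Lambda_1)''c$ is finite dimensional. For $h\in\Lambda_1$, the elements $d_h^*c$ stay in a compact set, and
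$$\|E_\cK(v_h\,d_h^*c)\|_2=\|w_hE_\cK(c)\|_2=\|E_\cK(c)\|_2>0\;.$$
So $Q_1\prec\cK$. This is absurd, because $Q_1$ is a nonamenable factor.
\end{proof}

The remainder of the proof is algebraic. The arguments showing that $C_k$ is abelian and that $\rho$ is a homomorphism are taken from \cite[Lemma 3.6 and Proposition 3.7]{PV21}.

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $\theta:N\to pMp$ be an embedding, with $\tau(p)=t$, conjugated as in Proposition \ref{prop.locate}. Take $F$ as in Lemma \ref{lem.free} and conjugate by the partial isometry $V$ in \eqref{eq.simultaneous}. Then $p\in\B$, so that $t\in\N$ and $pLp=M_t(\C)\ot L(G)$. Since $f_k^\circ$ is compatible with $P_F$, their product lies in
$$P_F^{(1)}\,L[I^F\times I]\,P_F^{(1)}\subseteq M_t(\C)\ot\ell^\infty(I^F\times I)\;.$$
Summing over $I^F$ gives $f_k^\circ\in M_t(\C)\ot\ell^\infty(I)$. By compatibility, all values of these functions commute. Add to $I$ a $G$-fixed element $*$ and put $1_*=0$. We find a finite set $Y$ of maps $\rho:\Lbar\to I\cup\{*\}$ and nonzero projections $z_\rho\in M_t(\C)$ with sum $1$, such that
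$$f_k^\circ=\sum_{\rho\in Y}z_\rho\ot1_{\rho(k)}\quad\text{for all $k\in\Lbar$.}$$
For $f\in F$ and $\rho\in Y$, we have $fz_\rho=z_\rho\ot1_{\rho(k)}$ for some $k$. So the restriction of $\rho$ to some finite set has trivial stabilizer in $G$. Conjugating by a unitary of the form $\sum_\rho z_\rho\ot u_{s_\rho}$ and regrouping, we may assume that distinct elements of $Y$ lie in distinct $G$-orbits. We can then choose a finite set $F_0\subseteq\Lbar$ such that, for $\rho,\rho'\in Y$ and $s\in G$, the equality $s\cdot\rho=\rho'$ on $F_0$ forces $\rho=\rho'$ and $s=e$.

We have $v_hf_k^\circ=f^\circ_{h\cdot k}v_h$. So the Fourier coefficient of $z_{\rho'}v_hz_\rho$ at $s\in G$ vanishes unless $s\cdot\rho(k)=\rho'(h\cdot k)$ for all $k$. Given $h$ and $\rho$, exactly one pair $(\rho',s)$ has this property. We thus obtain an action of $H$ on $Y$, a cocycle $\sigma:H\times Y\to G$ and a unitary representation $\gamma$ of $H$ on $\C^t$ with
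$$v_h=\sum_{\rho\in Y}\gamma(h)z_\rho\ot u_{\sigma(h,\rho)}\qquad\text{and}\qquad\gamma(h)z_\rho\gamma(h)^*=z_{h\cdot\rho}\;.$$

By the same computation, the commutant of $\{f_l^\circ\mid l\in F_0\}$ in $pLp$ equals $\mathcal D=\bigoplus_\rho z_\rho M_t(\C)z_\rho$. Since $v(H)$ normalizes $\mathcal D$, this remains true for every translate of $F_0$. Choosing a translate that avoids $k$, Proposition \ref{prop.compatible} gives $C_k\subseteq\mathcal D$. The $C_k$ are infinitely many commuting, mutually isomorphic subalgebras of a matrix algebra, so they are abelian. Together with the $z_\rho$, they generate an abelian algebra $C\subseteq M_t(\C)$ that is normalized by $v(H)$. By \eqref{eq.expansion}, $\theta(B_0^\Lambda)\subseteq C\ot A$. Hence $\theta$ is a direct sum of embeddings induced from
$$\theta_c=\theta(\,\cdot\,)c:B_0^\Lambda\rtimes H_0\to cM_t(\C)c\ot M(\Gamma,A_0)\;,$$
where $c\in C$ is a minimal projection and $H_0\leq H$ is its stabilizer, which has finite index.

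Fix $c$, take $\rho\in Y$ with $c\leq z_\rho$, and write $\sigma(h)=\sigma(h,\rho)$ for $h\in H_0$. Since $B_0^\Lambda\rtimes H_0$ is a factor, $\theta_c$ is injective and preserves the normalized trace. If $\rho(k)=*$, then \eqref{eq.expansion} gives $B_kc=\C c$, contradicting $B_0\neq\C1$. So $\rho$ takes values in $I$, and
$$B_kc\subseteq c\ot\pi_{\rho(k)}(A_0)\;,\qquad\theta_c(u_h)=\gamma(h)c\ot u_{\sigma(h)}\;,\qquad\sigma(h)\cdot\rho(k)=\rho(h\cdot k)\;.$$
The homomorphism $\sigma$ has finite kernel, because $\theta_c$ is injective. As $H_0$ is icc, $\sigma$ is injective. The group $H_0\cap(\Sigma\times\Sigma)$ acts trivially on $\Lbar$, so its image under $\sigma$ stabilizes $\rho$ and is trivial. Thus $\Sigma$ is finite, hence trivial, and $\Lbar=\Lambda$.

Take a normal subgroup $\Lambda'\lhd\Lambda$ of finite index with $\Lambda'\times\Lambda'\leq H_0$. Each of the commuting groups $\sigma(\Lambda'\times\{e\})$ and $\sigma(\{e\}\times\Lambda')$ has a nonamenable image in one coordinate of $G$. The other group is trivial in that coordinate, because centralizers are amenable. After composing with the flip if necessary and conjugating by an element of $G$, we may thus assume that $\sigma(g,h)=(\sigma_1(g),\sigma_2(h))$ for $g,h\in\Lambda'$, and that $\rho(e)=e$. Then $\sigma_1=\sigma_2=\rho|_{\Lambda'}$, and
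$$\rho(k)\rho(g)\rho(k)^{-1}=\rho(kgk^{-1})\quad\text{for all $k\in\Lambda$ and $g\in\Lambda'$.}$$
So $\rho(kl)^{-1}\rho(k)\rho(l)$ centralizes the nonamenable group $\rho(\Lambda')$ and is trivial. Thus $\rho$ is a homomorphism. Its kernel is finite, hence trivial. For $h\in H_0$, the elements $\sigma(h)$ and $(\rho\times\rho)(h)$ act in the same way on $\rho(\Lambda)$, so they are equal. Therefore $\theta_c$ has the form \eqref{eq.standard}, and $\theta$ is standard. The last statement of the theorem follows.
\end{proof}

\section{Examples and counterexamples: proof of Corollary \ref{cor.examples} and Proposition \ref{prop.sharp}}

\begin{proof}[Proof of Corollary \ref{cor.examples}]
1. Nonabelian countable free groups are weakly amenable, have cyclic centralizers and embed into each other.

2. We may assume that $K$ is algebraically closed, so that $\PGL_2(K)=\mathrm{SL}_2(K)/\{\pm1\}$. The discrete group $\mathrm{GL}_2(K)$ is weakly amenable \cite{KL14}. This property passes to subgroups and to quotients by finite normal subgroups. Nontrivial elements of $\PGL_2(K)$ have virtually abelian centralizers. So case (a) applies.

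It remains to show that $\Gamma_S\emb\Gamma_{S'}$ implies $S\subseteq S'$. Let $\ell\in S$. The element $u=\bigl(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\bigr)$ has infinite order and is conjugate to $u^{\ell^2}$ in $\Gamma_S$. So its image in $\Gamma_{S'}$ is unipotent. The centralizer of this image is isomorphic with $\Z[S'^{-1}]$ and contains a copy of $\Z[1/\ell]$. Hence $\ell\in S'$.

3. In a biexact group, infinite subgroups have amenable centralizers, so case (b) applies. For the biexactness of $\Z\wr\F_2$, see \cite[Section 15.3]{BO08}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.sharp}]
1. Put $B_0=L^\infty([0,1])$ and $A_0=\C\oplus M(\Gamma,B_0)$, with any faithful normal tracial state. Then $B_0\not\emb A_0$, because $B_0$ has no normal character. Write $s=1\oplus0$ and $\Gamma=\{k_1,k_2,\ldots\}$. The formula
$$x\mapsto\sum_{n=1}^\infty\pi_{k_1}(s)\cdots\pi_{k_{n-1}}(s)\,\pi_{k_n}(0\oplus x)$$
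defines a unital embedding of $M(\Gamma,B_0)$ into $A_0^\Gamma\subseteq M(\Gamma,A_0)$.

2. Since $\Lambda$ is icc, $c\notin\Lambda$. So $\Lambda$ and $\Lambda c$ are disjoint subsets of $\Gamma$, and $k\mapsto kc$ is an isomorphism of $(\Lambda\times\Lambda)$-sets between them. The subalgebra $A_0^{\Lambda\cup\Lambda c}\rtimes(\Lambda\times\Lambda)$ of $M(\Gamma,A_0)$ is thus isomorphic with $M(\Lambda,A_0\ovt A_0)$.
\end{proof}

\end{document}
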